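\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\Ha}{\mathcal{H}_1}
\newcommand{\Rej}{\mathcal{R}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\odds}{\operatorname{odds}}

\begin{document}
\title{A Sequential Rejection Principle for the False Discovery Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graphical, gatekeeping and tree-based testing procedures pass the significance level of each rejected hypothesis on to those that remain. For the familywise error rate, a single principle justifies all of these procedures. For the false discovery rate (FDR), explicit finite-sample results have been limited to special structures. We prove a general FDR principle for independent null p-values. Starting from any Bonferroni-based sequentially rejective procedure, one may multiply the \emph{odds} of every threshold by one plus the number of rejections made so far. The new procedure keeps every discovery of the old one and controls the FDR at the same level. A sharper form of the principle determines the worst-case FDR of any monotone threshold procedure up to an explicit factor, which is close to one for small levels and thresholds. As consequences, we obtain FDR control on arbitrary recycling graphs, a tree procedure whose thresholds do not shrink with depth, and a uniform improvement of the Gavrilov--Benjamini--Sarkar procedure. The proof works by postponing decisions on certain true nulls.
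\end{abstract}

\section{INTRODUCTION}

The hypotheses in a study are seldom interchangeable. Some matter only after others have been established, and a discovery in one place often suggests where to look next. Analysts express this structure by \emph{recycling}: when a hypothesis is rejected, its share of the error budget moves to other hypotheses, which are then tested again. Examples include the procedure of \citet{holm}, the graphical approach of \citet{bretz} and \citet{burman}, and tests on trees \citep{meinshausen,goemanfinos}.

For the familywise error rate (FWER), these methods share a single justification, the sequential rejection principle of \citet{goemansolari}. It has two conditions. Thresholds must not fall as rejections accumulate, and the thresholds in force at any one step must fit within the budget.

The false discovery rate (FDR; \citealp{bh}) should permit much larger thresholds, since each discovery makes room for further errors. It is not obvious how to combine this gain with recycling, however. A \emph{false} discovery both enlarges the budget and passes it on, so that errors can feed on each other. To our knowledge, it has remained open whether thresholds on a general recycling graph can grow with the number of discoveries while the FDR is controlled in finite samples.

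Our procedure is partly motivated by the TOAD procedure of \citet{fisher}, which was designed for online testing. There, a failure to reject is only provisional. The hypothesis stays active until a deadline and is retested as other discoveries raise its threshold, while rejections are never withdrawn. In our procedure, too, every unrejected hypothesis stays active. In the proof, we exploit the resulting freedom to \emph{delay} a rejection without changing the final outcome. We hold back certain true nulls, and show that the FDR is at most the probability that any of them is still waiting at the end.

This yields an FDR principle with the same two-part form as the FWER principle. It applies to every monotone system of thresholds, provided that the null p-values are independent of each other and of the non-null p-values. The non-null p-values may have any joint distribution.

\subsection{Outline}

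Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:notation} sets up notation. Section \ref{sec:road} states the procedure, its FDR guarantee and a converse. Section \ref{sec:compare} compares it with existing methods on graphs, unstructured families and trees. Section \ref{sec:discussion} covers extensions and explains why positive dependence is not enough. Proofs appear in the supplementary materials that follow the references.

\subsection{Related Literature}\label{sec:lit}

The closest results are those of \citet{lynch} for a fixed sequence of hypotheses, and of \citet{lynchguo} for trees whose weights are proportional to numbers of leaves. The transformation in our Eq (\ref{eq:road}) appears in both papers, for those particular weights. We show that it is valid for \emph{every} monotone weighting. This includes graphs with cycles, graphs in which weight from several sources merges, and weights that depend on the p-values already rejected. Those authors also cover some forms of dependence that we do not.

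For general graphs, \citet{robertson} control the $k$-FWER and tail probabilities of the false discovery proportion, and obtain asymptotic FDR control from these. DAGGER \citep{dagger} controls the FDR in finite samples on directed acyclic graphs, using a prescribed weighting and a single top-down pass. The graphs of \citet{addis}, and the fallback procedures of \citet{grandhi}, concern hypotheses tested in a given order. \citet{foster} allow hypotheses to be revisited, but control the marginal FDR. The e-closure principle \citep{closure} characterizes FDR control abstractly. It takes a collection of local e-values as input, and does not by itself say which recycling thresholds are valid.

A second line of work studies step-down thresholds that depend on the \emph{number} of rejections, but not on \emph{which} hypotheses were rejected. It includes \citet[GBS]{gbs}, \citet{roquain}, \citet{benditkis} and \citet{dohler}, and the role of odds is already visible there. Our condition is weaker than the GBS condition even in the unstructured case.

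Finally, \citet{yekutieli} applies the Benjamini--Hochberg (BH) procedure within each family of a tree, and bounds the overall FDR by $2.88$ times the level used. That bound assumes independence and a shape restriction on the non-null distributions. Section \ref{sec:results} shows that the restriction cannot simply be dropped, and gives a procedure that does not need it.

\subsection{Notation}\label{sec:notation}

We test hypotheses $H_1,\dots,H_m$ using p-values $P_1,\dots,P_m\in(0,1]$. Write $[m]=\{1,\dots,m\}$, let $\Hn\subseteq[m]$ index the true nulls, and let $\Ha=[m]\setminus\Hn$. The vector of all p-values other than $P_i$ is $P_{-i}$. For a rejection set $\Rej$,
\[
\FDR=\E\left[\frac{|\Rej\cap\Hn|}{1\vee|\Rej|}\right].
\]
The target level is $\alpha\in(0,1)$, and $\odds(u)=u/(1-u)$.

A \emph{threshold system} assigns a value $\tau_i(S)\in[0,1)$ to each $S\subseteq[m]$ and $i\notin S$. This is the level at which $H_i$ is tested once the hypotheses in $S$ have been rejected. A threshold of zero means that $H_i$ cannot yet be rejected. Given the p-values, we call $S$ \emph{reachable} if its elements can be listed as $j_1,\dots,j_s$ with $P_{j_l}\le\tau_{j_l}(\{j_1,\dots,j_{l-1}\})$ for every $l$. The empty set is reachable.

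\section{Recycled Odds from Accumulated Discoveries (ROAD)}\label{sec:road}

We begin with the FWER procedures that we will modify. A \emph{Bonferroni system} is a threshold system $a_i(S)$ satisfying
\begin{equation}\label{eq:bonf}
a_i(S)\le a_i(S')\quad\text{whenever }S\subseteq S'\text{ and }i\notin S',
\qquad\text{and}\qquad
\sum_{i\notin S}a_i(S)\le\alpha\quad\text{for all }S.
\end{equation}
Holm's procedure has $a_i(S)=\alpha/(m-|S|)$. The fixed-sequence procedure gives level $\alpha$ to the first unrejected hypothesis. A graphical procedure has $a_i(S)=\alpha w_i(S)$, where $w_i(S)$ is the weight on node $i$ after the nodes in $S$ have been removed. \citet{bretz} show that these weights satisfy (\ref{eq:bonf}).

We propose replacing $a_i(S)$ with
\begin{equation}\label{eq:road}
\tau_i(S)=\frac{(|S|+1)\,a_i(S)}{1+|S|\,a_i(S)},
\qquad\text{that is,}\qquad
\odds(\tau_i(S))=(|S|+1)\odds(a_i(S)).
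\end{equation}
We refer to the following algorithm as ROAD when it is run with these thresholds. We state it for an arbitrary threshold system because our main theorem is more general.

\begin{algorithm}\label{alg:main}
Take as input a threshold system $\tau$.
\begin{enumerate}
\item (Initialize) Set $\Rej_0=\emptyset$.
\item For each stage $t=1,2,\dots$:
\begin{enumerate}
\item (Keep undecided hypotheses active) Set $\mathcal{C}_t=[m]\setminus\Rej_{t-1}$.
\item (Retest) Set $\Rej_t=\Rej_{t-1}\cup\{i\in\mathcal{C}_t:P_i\le\tau_i(\Rej_{t-1})\}$.
\item (Stop) If $\Rej_t=\Rej_{t-1}$, return $\Rej=\Rej_t$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

ROAD needs at most $m+1$ stages and uses the weights that existing graphical software already computes. It differs from TOAD in two ways. A hypothesis can keep receiving weight after its p-value has been examined. Also, the weight of a rejected hypothesis is reused, even though the rejection still counts toward the multiplier $|S|+1$. In exchange, ROAD is a step-down method and requires a stronger assumption on the p-values.

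Working on the odds scale is essential. Consider a fixed sequence in which many clear discoveries are followed by a long run of true nulls. The thresholds $(|S|+1)a_i(S)$ would exceed one, and the entire run would be rejected.

\subsection{FDR Control}

Our first assumption concerns only the design of the procedure.

\begin{assumption}\label{as:mono}
(Threshold selection) Each $\tau_i(S)$ is either a constant or a measurable function of the rejected p-values $(P_j)_{j\in S}$. For every value of the data, $\tau_i(S)\le\tau_i(S')$ whenever $S\subseteq S'$ and $i\notin S'$.
\end{assumption}

This is the monotonicity condition of the FWER principle. It lets an analyst, for instance, decide where to send the weight of a rejected hypothesis according to how small its p-value was.

\begin{assumption}\label{as:unif}
(Conditional super-uniformity) For each $i\in\Hn$ and $u\in[0,1]$, we have $\Prob(P_i\le u\mid P_{-i})\le u$ almost surely.
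\end{assumption}

Assumption \ref{as:unif} holds if the null p-values are valid, mutually independent, and independent of the non-null p-values. Discrete and conservative p-values are allowed.

Next we measure how much of the budget a single step uses. For a set $S$ of size $s$, let $Y_s$ be the maximum of $s$ independent uniform variables on $(0,1)$, with $Y_0=0$. Define
\begin{equation}\label{eq:h}
h(S)=\E_{Y_s}\prod_{i\notin S}\bigl\{1+(1-Y_s)\odds(\tau_i(S))\bigr\}
=\sum_{d=0}^{m-s}\frac{e_d(S)}{\binom{s+d}{d}},
\end{equation}
where $e_d(S)$ is the $d$th elementary symmetric polynomial in the numbers $\odds(\tau_i(S))$, $i\notin S$, and $e_0(S)=1$. The second equality follows from $\E(1-Y_s)^d=1/\binom{s+d}{d}$. We call
\[
L(S)=1-1/h(S)
\]
the \emph{local level} at $S$. Before any rejection, $L(\emptyset)=1-\prod_i\{1-\tau_i(\emptyset)\}$ is the \v{S}id\'ak level.

\begin{thm}\label{thm:main}
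(Sequential rejection principle for the FDR) Under Assumptions \ref{as:mono} and \ref{as:unif}, Algorithm \ref{alg:main} satisfies $\FDR\le\alpha$ if either of the following holds for every reachable set $S$:
\begin{enumerate}
\item (\v{S}id\'ak form) $L(S)\le\alpha$; or
\item (Bonferroni form) $\displaystyle\sum_{i\notin S}\frac{\tau_i(S)}{1+|S|\{1-\tau_i(S)\}}\le\alpha$.
\end{enumerate}
\end{thm}

The second condition implies the first. Its summand is the inverse of the transformation in Eq (\ref{eq:road}), which gives the result announced in the introduction.

\begin{cor}\label{cor:road}
(FDR control with recycling) Let $a$ be any Bonferroni system, with each $a_i(S)$ depending on the data at most through $(P_j)_{j\in S}$. Under Assumption \ref{as:unif}, ROAD satisfies $\FDR\le\alpha$. For every data set, ROAD rejects all hypotheses that Algorithm \ref{alg:main} rejects when run with $a$.
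\end{cor}

The proof starts from a familiar observation: the FDR is the probability that a randomly chosen discovery is false. We make this choice by giving each hypothesis a random mark and selecting the discovery with the highest mark. We then rerun the procedure, postponing the rejection of any true null whose mark would be the highest so far. If no null is left waiting at the end, the rerun agrees with the original run and the selected discovery is true. Wherever the rerun stops, the chance that some null is waiting is bounded using the local level.

\subsection{Sharpness}

The local level also gives lower bounds. In this subsection the thresholds are constants, and we call a set \emph{attainable} if it is reachable for some vector of p-values. Let $L^*$ and $\bar\tau$ be the largest local level and the largest threshold over attainable sets. Let $\FDR^*$ be the supremum of the FDR over all choices of $\Hn$ and all distributions satisfying Assumption \ref{as:unif}.

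\begin{thm}\label{thm:converse}
(Converse) Consider Algorithm \ref{alg:main} with constant thresholds that satisfy Assumption \ref{as:mono}.
\begin{enumerate}
\item (Worst case) We have
\[
\frac{1-\bar\tau}{1+L^*}\,L^*\;\le\;\FDR^*\;\le\;L^*.
\]
\item (Fully spent budget) Suppose that $L(S)=\alpha$ for every attainable $S\neq[m]$. Suppose also that the non-null p-values are constants that make $\Ha$ reachable, and that the null p-values are independent and uniform. Then
\[
\alpha\,|\Hn|/m\;\le\;\FDR\;\le\;\alpha.
\]
\end{enumerate}
\end{thm}

By Part 1, the condition in Theorem \ref{thm:main} is nearly necessary when levels and thresholds are small. For example, consider any procedure of this type with thresholds at most $0.05$ and $\FDR^*\le0.05$. It must have $L^*\le1/18<0.056$. By Part 2, a procedure that spends its whole budget nearly attains the bound whenever the signals are strong, reachable and sparse.

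\section{COMPARISONS}\label{sec:compare}

We now apply the principle to three structures. All comparisons are analytical; we report no simulations.

\subsection{Comparator Methods}

On a general graph, our comparator is the FWER procedure of \citet{bretz}. For an unstructured family, it is the GBS step-down procedure, whose $k$th critical value is $k\alpha/\{m+1-k(1-\alpha)\}$.

For trees, we call the set of top-level nodes a \emph{family}, and likewise the set of children of any one node. A family is \emph{open} if it is the top-level family or its parent has been rejected. The hierarchical BH procedure of \citet{yekutieli} runs BH at a level $q$ in every open family. We also consider the procedures of \citet{lynchguo} and \citet{dagger}. When $r$ rejections are under consideration, these test a node at a level of at most $\alpha r$ times the fraction of all leaves that descend from that node.

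\subsection{Results}\label{sec:results}

\paragraph{Graphs.} Corollary \ref{cor:road} applies to every graph. As an illustration, take four independent experiments with initial weights $(1/2,1/2,0,0)$ and edges $1\to3\to2\to4\to1$, each of weight one. Let $\alpha=0.05$, and suppose the p-values are $(0.02,0.04,0.06,0.15)$. The FWER procedure rejects only $H_1$, and unweighted BH rejects nothing. ROAD rejects all four hypotheses in order, at thresholds $0.025$, $0.049$, $0.071$ and $0.174$.

\paragraph{Unstructured families.} Here the local level is a conditional binomial probability.

\begin{cor}\label{cor:binom}
For each $k\in[m]$, there is a unique $c_k\in(0,1)$ such that
\begin{equation}\label{eq:binom}
\Prob(B\ge k\mid B\ge k-1)=\alpha,\qquad B\sim\mathrm{Binomial}(m,c_k).
\end{equation}
These values are nondecreasing in $k$ and satisfy
\[
c_k\;\ge\;\frac{k\alpha}{m-(k-1)(1-\alpha)}\;>\;\frac{k\alpha}{m+1-k(1-\alpha)}.
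\]
Under Assumption \ref{as:unif}, the step-down procedure with critical values $c_1,\dots,c_m$ has $\FDR\le\alpha$.
\end{cor}

The middle expression is ROAD applied to Holm's procedure. Both versions raise every GBS critical value. Table \ref{tab:crit} shows that this gain is modest, while the gain over the FWER thresholds is large.

\begin{table}[h]
\centering
\caption{Critical values for $m=4$ and $\alpha=0.05$}\label{tab:crit}
\medskip
\begin{tabular}{lcccc}
\textbf{METHOD} & $k=1$ & $k=2$ & $k=3$ & $k=4$\\\hline
Holm (FWER) & 0.0125 & 0.0167 & 0.0250 & 0.0500\\
GBS & 0.0123 & 0.0323 & 0.0698 & 0.1667\\
ROAD with Holm's weights & 0.0125 & 0.0328 & 0.0714 & 0.1739\\
Eq (\ref{eq:binom}) & 0.0127 & 0.0332 & 0.0719 & 0.1739
\end{tabular}
\end{table}

\paragraph{Trees.} The principle also covers rules that look only at the current family.

\begin{cor}\label{cor:tree}
On any finite tree, run the GBS procedure at level $\alpha/2$ in each open family. Under Assumption \ref{as:unif}, the FDR over all discoveries in the tree is at most $\alpha$.
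\end{cor}

On a complete binary tree, this procedure tests every node in an open family at a level of at least $\alpha/(4+\alpha)$, whatever its depth. In contrast, when the discoveries lie along one branch, the leaf-weighted thresholds decay geometrically with depth. Hierarchical BH also has thresholds that do not depend on depth, but it admits no comparable guarantee under Assumption \ref{as:unif}.

\begin{prop}\label{prop:yek}
Fix $q\in(0,1)$ and an integer $K\ge2$. Over two-level trees with independent p-values and uniform nulls, the supremum of the FDR of hierarchical BH at level $q$ is at least $qK/(1+qK^2)$. In particular, it is at least $(1/2+o(1))\sqrt q$ as $q\to0$.
\end{prop}

For $q=0.01$, this lower bound is $5q$. The example violates the shape restriction of \citet{yekutieli}, so there is no conflict with that paper's bound.

\section{DISCUSSION}\label{sec:discussion}

We have shown that, with independent null p-values, any Bonferroni-based recycling scheme can be turned into an FDR procedure by a single change of thresholds. The underlying condition is checked one step at a time, as it is for the FWER. Because our procedures are step-down methods, they do not contain the step-up BH procedure on every data set. We close with two extensions and one limitation.

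\subsection{Logical Constraints, and Streams of Hypotheses}

The proof of Theorem \ref{thm:main} uses the product in Eq (\ref{eq:h}) only over $i\in\Hn\setminus S$. If logical relations rule out some choices of $\Hn$, it is therefore enough to check the condition with this shorter product for each choice that remains. The same is true of the sum in the Bonferroni form.

The principle also applies when hypotheses arrive over time. Suppose that thresholds are defined for all finite $S\subset\mathbb N$, and that Assumption \ref{as:mono} and the Bonferroni form hold for the infinite sequence. At time $n$, run Algorithm \ref{alg:main} on the first $n$ hypotheses. The output at time $n$ is reachable at time $n+1$, so no rejection is ever reversed (Lemma \ref{lem:order}). This gives an accept-to-reject procedure in the sense of \citet{arc}, with FDR control at each fixed $n$ under Assumption \ref{as:unif}. We make no claim about data-dependent stopping times.

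\subsection{Dependent P-values}

Assumption \ref{as:unif} cannot be relaxed to positive regression dependence \citep{by}. Consider a fixed-sequence procedure with positive, nondecreasing critical values $c_1,\dots,c_m$. Let the first $s$ hypotheses be non-null with p-values equal to $c_1$, and let the remaining p-values all equal one uniform variable. Then $\FDR\ge c_{s+1}(m-s)/m$. For ROAD, this bound approaches one when $s$ and $m/s$ are large.

Validity in this example forces $c_{s+1}\le\alpha m/(m-s)$, which matches the arbitrary-dependence constant of \citet{lynch}. Thus, in a long sequence, thresholds cannot grow appreciably with the early discoveries unless the dependence is restricted. Strongly correlated endpoints measured on the same patients fall outside our guarantee. Finding a version of the principle that uses a known correlation structure remains an open problem.

\appendix
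\section*{SUPPLEMENTARY MATERIALS}

\section{Two Lemmas}

The first lemma says that the timing of rejections does not affect the outcome. Consider any rule that declares certain indices $i\notin S$ to be \emph{eligible} at $S$. Call the rule \emph{monotone} if an index that is eligible at $S$ is also eligible at every $S'\supseteq S$ that does not contain it. A set is \emph{reachable} for the rule if it can be built from $\emptyset$ by adding one eligible index at a time. A set is \emph{closed} if no index is eligible at it.

\begin{lem}\label{lem:order}
For a monotone rule on $[m]$, every reachable set is contained in every closed set. Exactly one set is both reachable and closed.
\end{lem}

\begin{proof}
Let $S$ be reachable in the order $j_1,\dots,j_s$, and let $T$ be closed. If $S\not\subseteq T$, take the first $j_l\notin T$. It is eligible at $\{j_1,\dots,j_{l-1}\}\subseteq T$, and hence at $T$, which is a contradiction. Adding eligible indices until none remain produces a set that is reachable and closed. Any two such sets contain each other.
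\end{proof}

We call ``$P_i\le\tau_i(S)$'' the \emph{original rule}. Under Assumption \ref{as:mono} it is monotone. The output $\Rej$ of Algorithm \ref{alg:main} is closed, and it is reachable by listing the rejections stage by stage. So $\Rej$ is the unique set given by Lemma \ref{lem:order}.

\begin{lem}\label{lem:words}
Fix $S$, let $s=|S|$, and set $b_i=\tau_i(S)/[1+s\{1-\tau_i(S)\}]$ for $i\notin S$. Then $L(S)\le\sum_{i\notin S}b_i$.
\end{lem}

\begin{proof}
Let $A=\sum_{i\notin S}b_i$. We may assume $A<1$, since $L(S)<1$. Direct calculation gives $\odds(\tau_i(S))=(s+1)\odds(b_i)$. Also,
\[
\binom{s+d}{d}^{-1}=\frac{d!}{(s+1)\cdots(s+d)}\le\frac{d!}{(s+1)^d}.
\]
Substituting into Eq (\ref{eq:h}) and using $\odds(b)=b+b^2+\cdots$, we obtain
\[
h(S)\le\sum_{d\ge0}\ \sum_{(i_1,\dots,i_d)}\ \prod_{l=1}^d\bigl(b_{i_l}+b_{i_l}^2+\cdots\bigr),
\]
where the inner sum is over ordered $d$-tuples of distinct indices outside $S$.

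Expand the products. Each term $b_{i_1}^{n_1}\cdots b_{i_d}^{n_d}$ corresponds to the word made of $n_1$ copies of the letter $i_1$, then $n_2$ copies of $i_2$, and so on. Different terms give different words, because a word determines its runs. The right side is therefore at most the sum, over \emph{all} finite words, of the product of the $b$'s along the word. That sum is $\sum_{n\ge0}A^n=1/(1-A)$. Hence $1-1/h(S)\le A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:words}, it suffices to treat the \v{S}id\'ak form. So assume that $h(S)\le1/(1-\alpha)$ whenever $S$ is reachable for the original rule.

\paragraph{Step 1: Select a discovery at random.}
Let $\xi=(\xi_1,\dots,\xi_m)$ be independent uniform marks on $(0,1)$, independent of the p-values. They are almost surely distinct. Let $F$ be the event that $\Rej\ne\emptyset$ and the highest mark in $\Rej$ belongs to a true null. Given the p-values, each member of $\Rej$ is equally likely to have the highest mark. Thus
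\begin{equation}\label{eq:F}
\FDR=\Prob(F).
\end{equation}

\paragraph{Step 2: Postpone some rejections.}
For $S\subseteq[m]$, let $Z(S)=\max\{\xi_j:j\in S\cap\Ha\}$, with $Z(S)=0$ if $S\cap\Ha=\emptyset$. Define the \emph{delayed rule} as follows.
\begin{itemize}
\item A non-null $j\notin S$ is eligible at $S$ if $P_j\le\tau_j(S)$.
\item A null $i\notin S$ is eligible at $S$ if $P_i\le\tau_i(S)$ and $\xi_i<Z(S)$.
\end{itemize}
Both $\tau_i(S)$ and $Z(S)$ are nondecreasing in $S$, so this rule is monotone. Let $D$ be its unique reachable and closed set. We record two facts about any set that is reachable for the delayed rule. It is also reachable for the original rule, and so $D\subseteq\Rej$. If it is nonempty, its highest mark belongs to a non-null.

Let $G$ be the event that no null is left waiting:
\[
G=\{P_i>\tau_i(D)\text{ for all }i\in\Hn\setminus D\}.
\]
On $G$, the set $D$ is closed for the original rule as well, so $D=\Rej$ by Lemma \ref{lem:order}. Then $\Rej$ is either empty or has its highest mark on a non-null. Hence $F$ and $G$ are disjoint, and
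\begin{equation}\label{eq:G}
\FDR\le1-\Prob(G).
\end{equation}

\paragraph{Step 3: Describe the event $D=S$.}
Fix a set $S$ of size $s$. Write $N=\Hn\setminus S$ and $\tau_i=\tau_i(S)$. Let $Y=\max_{j\in S}\xi_j$, with $Y=0$ if $S=\emptyset$.

Let $E$ be the event that $S$ is reachable for the delayed rule and that $P_j>\tau_j$ for all $j\in\Ha\setminus S$. By Assumption \ref{as:mono}, $E$ is determined by the p-values $(P_j)_{j\in S\cup\Ha}$ and the \emph{rank order} of the marks $(\xi_j)_{j\in S}$. On $E$, we have $Z(S)=Y$.

For $T\subseteq N$, define
\[
B_T=E\cap\{P_i>\tau_i\text{ for all }i\in N\setminus T\},
\]
and let $T(\xi)=\{i\in N:\xi_i\ge Y\}$. By Lemma \ref{lem:order}, $D=S$ exactly when $S$ is reachable and closed for the delayed rule. Therefore
\begin{equation}\label{eq:events}
\{D=S\}=B_{T(\xi)}
\qquad\text{and}\qquad
\{D=S\}\cap G=B_\emptyset.
\end{equation}

\paragraph{Step 4: Compare the two events in Eq (\ref{eq:events}).}
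Condition on $\xi$, so that $T=T(\xi)$ is fixed. For $i\in N$, the threshold $\tau_i$ is a function of $P_{-i}$. Assumption \ref{as:unif} then gives
\begin{equation}\label{eq:one}
\E\left[\frac{1(P_i>\tau_i)}{1-\tau_i}\,\middle|\,P_{-i},\xi\right]\ge1.
\end{equation}
Consider the product $1(B_T)\prod_{i\in T}1(P_i>\tau_i)/(1-\tau_i)$. For each $i\in T$, only the factor indexed by $i$ involves $P_i$. Applying (\ref{eq:one}) to these factors one at a time, we get
\[
\Prob(B_T\mid\xi)
\le\E\left[1(B_T)\prod_{i\in T}\frac{1(P_i>\tau_i)}{1-\tau_i}\,\middle|\,\xi\right]
=\E\left[1(B_\emptyset)\prod_{i\in T}\frac1{1-\tau_i}\,\middle|\,\xi\right].
\]
Since $1/(1-\tau_i)=1+\odds(\tau_i)$, averaging over $\xi$ yields
\[
\Prob(D=S)\le\E\left[1(B_\emptyset)\prod_{i\in N}\bigl\{1+1(\xi_i\ge Y)\odds(\tau_i)\bigr\}\right].
\]

The event $B_\emptyset$ and the thresholds $\tau_i$ are determined by the p-values and the rank order of the marks in $S$. The maximum of independent uniform variables is independent of their rank order. So $(Y,(\xi_i)_{i\in N})$ is independent of $(B_\emptyset,(\tau_i)_{i\in N})$. Moreover, $Y$ is distributed as $Y_s$, and given $Y$ the events $\{\xi_i\ge Y\}$, $i\in N$, are independent with probability $1-Y$ each. Integrating out these variables gives
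\begin{equation}\label{eq:key}
\Prob(D=S)
\le\E\left[1(B_\emptyset)\,\E_{Y_s}\prod_{i\in N}\bigl\{1+(1-Y_s)\odds(\tau_i)\bigr\}\right]
\le\E\bigl[1(B_\emptyset)\,h(S)\bigr].
\end{equation}

\paragraph{Step 5: Sum over $S$.}
On $B_\emptyset$, the set $S$ is reachable for the original rule, so $h(S)\le1/(1-\alpha)$. By (\ref{eq:events}) and (\ref{eq:key}),
\[
(1-\alpha)\,\Prob(D=S)\le\Prob(\{D=S\}\cap G).
\]
Summing over all $S\subseteq[m]$ gives $\Prob(G)\ge1-\alpha$. The theorem now follows from (\ref{eq:G}). \qed

\section{Proof of Theorem \ref{thm:converse}}

\paragraph{Part 1.}
If $L^*=0$, then all thresholds at $\emptyset$ vanish, nothing is rejected, and the claim is trivial. Otherwise, the upper bound is Theorem \ref{thm:main} with $\alpha=L^*$.

For the lower bound, choose an attainable $S$ with $L(S)=L^*$, and let $s=|S|$. Take $\Ha=S$, with constant p-values that make $S$ reachable. Let the remaining p-values be independent and uniform. Write $X_i=1\{P_i\le\tau_i(S)\}$ for $i\notin S$, and set
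\[
X=\sum_{i\notin S}X_i,\qquad \beta=\frac{1}{s+1}\sum_{i\notin S}\tau_i(S).
\]
By Lemma \ref{lem:order} and Assumption \ref{as:mono}, $\Rej$ contains $S$ and every $i$ with $X_i=1$. All rejections outside $S$ are false. By independence and Jensen's inequality,
\[
\FDR\ge\E\left[\frac{X}{1\vee(s+X)}\right]
=\sum_{i\notin S}\tau_i(S)\,\E\left[\frac1{s+1+X-X_i}\right]
\ge\frac{(s+1)\beta}{s+1+(s+1)\beta}
=\frac{\beta}{1+\beta}.
\]
In Lemma \ref{lem:words}, each $b_i$ is at most $\tau_i(S)/\{(s+1)(1-\bar\tau)\}$. Hence $\beta\ge(1-\bar\tau)L^*$. Since $x/(1+x)$ is increasing,
\[
\FDR^*\ge\frac{(1-\bar\tau)L^*}{1+(1-\bar\tau)L^*}\ge\frac{1-\bar\tau}{1+L^*}\,L^*.
\]

\paragraph{Part 2.}
We use the notation from the proof of Theorem \ref{thm:main}. The set $\Ha$ is reachable for the delayed rule, so $D\supseteq\Ha$. Suppose that $G$ fails. Then some null $i\notin D$ has $P_i\le\tau_i(D)$. This null belongs to $\Rej$, because $D\cup\{i\}$ is reachable for the original rule. Since $D$ is closed for the delayed rule, $\xi_i\ge Z(D)$, so $\xi_i$ exceeds every non-null mark. Thus $F$ occurs, and (\ref{eq:G}) is an equality.

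The null p-values are independent and uniform, so (\ref{eq:one}) is also an equality. For $S\supseteq\Ha$ we have $N=[m]\setminus S$. Both inequalities in (\ref{eq:key}) are then equalities, and $\Prob(\{D=S\}\cap G)=\Prob(D=S)/h(S)$. Summing over $S$ gives
\[
\FDR=\E[L(D)]=\alpha\,\Prob(D\ne[m]),
\]
where we used that $D$ is attainable and that $L([m])=0$. Finally, $D=[m]$ requires the highest of all $m$ marks to belong to a non-null, which has probability $|\Ha|/m$. \qed

\section{Proofs of the Corollaries and of Proposition \ref{prop:yek}}

\begin{proof}[Proof of Corollary \ref{cor:road}]
The odds in Eq (\ref{eq:road}) are a product of two nonnegative quantities that are nondecreasing in $S$. So Assumption \ref{as:mono} holds. Solving Eq (\ref{eq:road}) for $a_i(S)$ gives $a_i(S)=\tau_i(S)/[1+|S|\{1-\tau_i(S)\}]$. The Bonferroni form of Theorem \ref{thm:main} therefore follows from (\ref{eq:bonf}).

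Because $\tau_i(S)\ge a_i(S)$, the output under $a$ is reachable under $\tau$. By Lemma \ref{lem:order}, it is contained in the output of ROAD.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:binom}]
Suppose that all thresholds at a set $S$ of size $s=k-1$ equal $c$, and let $B\sim\mathrm{Binomial}(m,c)$. Since $\binom{m-s}{d}/\binom{s+d}{d}=\binom{m}{s+d}/\binom ms$,
\[
h(S)=\sum_{d=0}^{m-s}\frac{\binom{m-s}{d}}{\binom{s+d}{d}}\odds(c)^d
=\frac{\Prob(B\ge s)}{\Prob(B=s)}.
\]
Hence $L(S)=\Prob(B\ge k\mid B\ge k-1)$.

The displayed sum increases strictly and continuously from $1$ to $\infty$ as $c$ runs over $[0,1)$. So $c_k$ exists and is unique. Each coefficient in the sum is nonincreasing in $s$, so $c_k$ is nondecreasing in $k$. The step-down procedure is Algorithm \ref{alg:main} with $\tau_i(S)=c_{|S|+1}$, and the \v{S}id\'ak form of Theorem \ref{thm:main} applies.

Applying Eq (\ref{eq:road}) to $a_i(S)=\alpha/(m-s)$ gives the threshold $k\alpha/\{m-(k-1)(1-\alpha)\}$. By Lemma \ref{lem:words}, its local level is at most $\alpha$, so it is at most $c_k$. Its denominator is smaller than the GBS denominator by $\alpha$.
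\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tree}]
For a family $f$, let $m_f$ be its size and let $r_f$ be the number of its members in $S$. The procedure is Algorithm \ref{alg:main} with
\[
\odds(\tau_i(S))=\frac\alpha2\cdot\frac{r_f+1}{m_f-r_f}
\]
when $i\notin S$ lies in an open family $f$, and with $\tau_i(S)=0$ otherwise. These thresholds satisfy Assumption \ref{as:mono}.

If $|S|=s$, then at most $s+1$ families are open, and $\sum_fr_f\le s$. Each summand in the Bonferroni form is at most $\odds(\tau_i(S))/(s+1)$. Their sum is therefore at most
\[
\frac{\alpha}{2(s+1)}\sum_{f\text{ open}}(r_f+1)\le\frac{\alpha(2s+1)}{2(s+1)}<\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:yek}]
Let the top-level family consist of $J$ non-nulls with p-values $q/J$, so that all are rejected. Give each of them a family of $n\ge K$ children. Of these children, $K-1$ are non-null with p-value $qK/n$, and the rest are nulls with independent uniform p-values.

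Let $V$ and $R$ be the numbers of false and total rejections in one such family. Any null with p-value at most $qK/n$ is rejected, since there are then at least $K$ p-values that small. So
\[
\E V\ge\lambda_n:=(n-K+1)qK/n.
\]
A non-null child can be rejected only if $R\ge K$, which forces $V\ge1$. It follows that $R\le KV$.

The families are independent and identically distributed. By the law of large numbers and bounded convergence, the FDR of the whole tree converges as $J\to\infty$ to
\[
\frac{\E V}{1+\E R}\ge\frac{\E V}{1+K\,\E V}\ge\frac{\lambda_n}{1+K\lambda_n}.
\]
Letting $n\to\infty$ gives $qK/(1+qK^2)$. For the last claim, take $K=\lceil q^{-1/2}\rceil$.
\end{proof}

\end{document}
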